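\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\one}{\mathbf{1}}
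\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\cof}{cof}

\numberwithin{equation}{section}

\title{Deterministic particle approximation of aggregation-diffusion equations in several dimensions: convergence of the Voronoi scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We approximate an aggregation-diffusion equation in dimension $d\ge2$, with a kernel which may be as singular as the Newtonian one, by $N$ deterministic particles whose mass is spread uniformly on their Voronoi cells. The scheme has no smoothing length, and the diffusion couples only adjacent cells.

In the plane we show that it converges, without stabilization and through all changes of mesh topology, for as long as the solution is smooth and positive. The particles start from a generic smooth deformation of a lattice. The error is $O(N^{-1/d})$ in $L^\infty$ for the density and $O(N^{-2/d})$ in mean square for the trajectories.

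The same estimates hold in every dimension, with no genericity assumption, if the changes of topology are rounded off on a scale much smaller than the distance between particles. By approximation we obtain strong $L^1$ convergence on $\R^d$ for Lipschitz kernels and arbitrary bounded initial densities.
\end{abstract}

\section{Introduction}

This paper is concerned with the aggregation-diffusion equation
\begin{equation}\label{eq:pde}
\partial_t\rho=\dive\big(\rho\,\nabla K*\rho+\nabla\phi(\rho)\big),\qquad t\in[0,T],\ x\in\T,
\end{equation}
on a flat torus $\T=\R^d/A_0\Z^d$, where $\det A_0>0$ and $d\geq2$. The whole space will be reached by letting the torus grow. Our assumptions are
\begin{align}
&\phi\in C^\infty(0,\infty),\qquad \phi'>0;\label{eq:phi}\\
&K\text{ is even, and smooth on }\T\setminus\{0\};\label{eq:k1}\\
&K=c_0K_{\rm New}+K_1\text{ near }0,\qquad |D^kK_1(z)|\le C_k|z|^{1-k}\quad\text{for all }k\geq1,\label{eq:k2}
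\end{align}
where $K_{\rm New}$ is the Newtonian potential and $c_0\in\R$. They include the heat, porous medium and Keller--Segel equations, and the periodized double Yukawa kernel $-\beta^2e^{-\beta|z|}+e^{-|z|}$. If $\phi=\rho W'-W$, then \eqref{eq:pde} is the Wasserstein gradient flow of $\int W(\rho)+\frac12\int\rho\,K*\rho$.

Given distinct points $x_1,\dots,x_N\in\T$, let $V_i$ be the Voronoi cell of $x_i$ and set
\begin{equation}\label{eq:energy}
\rho_i=\frac1{N|V_i|},\qquad \rho^N=\sum_i\rho_i\one_{V_i},\qquad
\mathcal F_N=\sum_i|V_i|\,W\Big(\frac1{N|V_i|}\Big)+\frac1{2N^2}\sum_{i\neq j}K(x_i-x_j).
\end{equation}
The \emph{Voronoi scheme} is the gradient flow $\dot x_i=-N\nabla_{x_i}\mathcal F_N$, that is
\begin{equation}\label{eq:ode}
\dot x_i=-N\sum_{j\ne i}\frac{\phi(\rho_j)-\phi(\rho_i)}{|x_j-x_i|}\int_{V_i\cap V_j}(y-x_i)\dd\mathcal H^{d-1}(y)-\frac1N\sum_{j\neq i}\nabla K(x_i-x_j).
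\end{equation}

For $d=1$ and $K=0$, the even and the odd particles in \eqref{eq:ode} each follow the nearest neighbour scheme studied by Daneri, Radici and Runa \cite{DRR}. Building on \cite{DR}, these authors prove its strong convergence on the line for Lipschitz kernels and general bounded data. See also \cite{GT,MO,CPSW,DM}. All these works use the ordering of the particles.

In the plane, the use of Voronoi cells to move particles by diffusion goes back to Russo \cite{R1,R2}. The discretization \eqref{eq:energy} of the energy is mentioned in \cite{CHPW} as an alternative to disjoint balls. The discrete gradient in \eqref{eq:ode} is common in fluid dynamics \cite{BP,SE,Sp}. It is exact on affine functions, but the adjoint discrete divergence is not \cite{KPB}, and the mesh may degenerate. For related schemes, weak consistency is studied in \cite{De}, and convergence for a prescribed velocity field is proved in \cite{DG}. We know of no convergence result for \eqref{eq:ode} with $d\ge2$.

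The particle approximations of \eqref{eq:pde} which are known to converge for $d\ge2$ have a second length scale, large compared with the distance between particles. In the blob method \cite{Oe,CCP,CJT,CESW} it is the width $\ell$ of a mollifier. The condition $N\ell^d\to\infty$ is reached in \cite{Oe} for smooth solutions with quadratic diffusion, in \cite{DGW} for an implicit time discretization, and in \cite{KP} in the presence of noise. In the schemes based on semi-discrete optimal transport \cite{LMSS,GMN,Na} it is the square root of a Moreau--Yosida parameter, and the velocities are found from a global optimization problem.

\vskip 0.2cm

We show that no such separation of scales is needed. The role of the pseudo-inverse of the one-dimensional theory is played by a smooth diffeomorphism $X_0$ of $\R^d$ such that
\[
X_0(\alpha+k)=X_0(\alpha)+A_0k\quad(k\in\Z^d),\qquad \rho_0(X_0)\det DX_0=1 .
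\]
Every smooth positive probability density $\rho_0$ admits such maps \cite{Mos}. Let $\Xc_T$ be the set of those $X_0$ for which \eqref{eq:pde} has a smooth positive solution $\rho$ on $[0,T]$ with datum $\rho_0$. It is open in the $C^\infty$ topology. It contains every $X_0$ if $c_0=0$ and $\phi(\rho)=\rho^m$, $m\geq1$ (see Section~\ref{sec:whole}). We denote by $X(t,\alpha)$ the trajectory of the velocity field $-\nabla(W'(\rho)+K*\rho)$ issuing from $X_0(\alpha)$.

Let $N=n^d$ and $h=1/n$. The particles are labelled by the grid $\Lambda=h\Z^d/\Z^d$ in $\I=\R^d/\Z^d$, and their initial positions satisfy
\begin{equation}\label{eq:init}
|x_a(0)-X_0(a)|\le h^{d+2},\qquad a\in\Lambda .
\end{equation}

The mesh changes topology, or \emph{flips}, when $d+2$ cells meet at a point. There the volumes are in general only $C^{1,1}$ functions of the positions. In the plane, flips take place where the lattice $DX(t,\alpha)\Z^2$ is rectangular. For $d=2$ we call $X_0\in\Xc_T$ \emph{transversal} if, for every basis $(b,b')$ of $\Z^2$, the function $s=DXb\cdot DXb'$ has the following property:
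\begin{equation}\label{eq:transv}
0\text{ is a regular value of }(s,\partial_ts)\text{ and of }(s,\partial_{\alpha_1}s),\text{ as maps }[0,T]\times\I\to\R^2 .
\end{equation}
This condition does not exclude flips. We can now state our main result.

\begin{theorem}\label{thm:plane}
Let $d=2$ and $T>0$. The transversal maps form an open and dense subset of $\Xc_T$. If $X_0$ is transversal, $N$ is large and \eqref{eq:init} holds, then the Voronoi scheme \eqref{eq:ode} has a unique solution on $[0,T]$, and
\begin{equation}\label{eq:main}
\|\rho^N-\rho\|_{L^\infty([0,T]\times\T)}\le CN^{-1/d},\qquad
\sup_{t\le T}\Big(\frac1N\sum_a|x_a(t)-X(t,a)|^2\Big)^{1/2}\le CN^{-2/d},
\end{equation}
with $C$ independent of $N$.
\end{theorem}

In general dimension we round off the flips. Fix $\eta\in C_c^\infty(-1,1)$ with $\int\eta=1$ and $\int\theta^k\eta(\theta)\dd\theta=0$ for $1\le k\le d$. Let $V_i(w)$ be the set of points $y$ such that $|y-x_i|^2-w_i\le|y-x_j|^2-w_j$ for all $j$. The \emph{rounded scheme} with parameter $\sigma$ is the gradient flow of $\mathcal F_N$ with $|V_i|$ replaced by
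\begin{equation}\label{eq:rounded}
|V_i|_\sigma=\int|V_i(\sigma h^2\theta)|\prod_j\eta(\theta_j)\dd\theta .
\end{equation}
In this average the faces move by $O(\sigma h)$. Along the evolutions considered below, $|V_i|_\sigma=(1+O(\sigma^2))|V_i|$, and the two schemes have exactly the same velocities away from flips. The density $\rho^N$ is still defined by \eqref{eq:energy}.

\begin{theorem}\label{thm:alld}
Let $d\ge2$, $X_0\in\Xc_T$, $\eps\in(0,1)$ and $\sigma=h^{1-\eps}$. If $N$ is large and \eqref{eq:init} holds, then the rounded scheme has a unique solution on $[0,T]$, and it satisfies \eqref{eq:main}.

Assume in addition that, for each lattice $DX(t,\alpha)\Z^d$, exactly $d+1$ Voronoi cells meet at every vertex. Then for large $N$ this solution also solves \eqref{eq:ode}.
\end{theorem}

As in \cite{DRR}, data with vacuum on the whole space are reached through positive data on growing tori. Let $\T_L=\R^d/L\Z^d$ and $Q_L=[-L/2,L/2)^d$.

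\begin{theorem}\label{thm:whole}
Let $\phi(\rho)=\rho^m$, $m\ge1$. Let $K:\R^d\to\R$ be even, vanish at infinity, and satisfy $|D^kK(z)|\le C_k|z|^{1-k}(1+|z|)^{-d-2}$ for all $k\ge1$. Let $\rho_0$ be a bounded probability density on $\R^d$ and $T>0$. Then there are $L_N\to\infty$ and initial positions on $\T_{L_N}$ such that $\rho^N\one_{Q_{L_N}}$ converges in $L^1([0,T]\times\R^d)$ to a bounded weak solution of \eqref{eq:pde} on $\R^d$ with datum $\rho_0$. Here the kernel is periodized, and the particles follow \eqref{eq:ode} if $d=2$ and the rounded scheme of Theorem~\ref{thm:alld} if $d\geq3$.
\end{theorem}

The vector field in \eqref{eq:ode} has Lipschitz constant of order $h^{-2}$. The energy does not control the shape of the cells, and the discrete gradient annihilates some oscillating pressures. The proofs rest on the following facts.
\begin{itemize}
\item The exactness of the discrete gradient gives $\ell^2$ stability, uniformly in $N$, around configurations with smooth pressure. By itself this only handles perturbations of size $h^{2+d/2}$.
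\item The rounded scheme has smooth approximate solutions of arbitrarily high order.
\item For the Voronoi scheme the flips leave a residual of size about $h^{5/2}$, above the planar threshold $h^3$. A second energy reduces its effect to almost $h^{11/4}$. A study of the zeros of the symbol of the discrete gradient enlarges the threshold to $h^{11/4-\nu/2}$, for some $\nu>0$.
\end{itemize}
Stability around a high order approximate solution is the method of Strang \cite{St}. It was applied to point vortices in \cite{GHL}, from which we also take the treatment of the singular kernel. The corrected pressure $u$ of Section~\ref{sec:energy} is a discrete version of Alinhac's good unknown \cite{Al}.

We do not prove that the unrounded scheme converges through flips for $d\ge3$. Theorem~\ref{thm:whole} comes from a diagonal argument and gives no rate. Some preparation of the initial positions is necessary, see Remark~\ref{rem:prep}.

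\section{Preliminary facts}

\subsection{Lagrangian variables}

Fix $X_0\in\Xc_T$ and $\eps\in(0,1)$. The constants $c,C>0$ are independent of $h$, and $h$ is always assumed small. We often omit the time variable. Let $P=\phi(\rho)$ and let $\vartheta$ be the inverse of $\tau\mapsto\phi(1/\tau)$, so that $\vartheta'<0$. Then
\begin{equation}\label{eq:lag}
\det DX=\vartheta(P(X)),\qquad \partial_tX+\vartheta(P(X))\nabla P(X)+\Kc_0(X)=0,
\end{equation}
where the continuous and the discrete interaction terms are
\[
\Kc_0(Y)(\alpha)=\int_\I\nabla K(Y(\alpha)-Y(\alpha+\beta))\dd\beta,\qquad
\Kc(Y)(\alpha)=h^d\sum_{\beta\in\Lambda\setminus\{0\}}\nabla K(Y(\alpha)-Y(\alpha+\beta)).
\]
Configurations are extended to $h\Z^d$ by $x_{a+k}=x_a+A_0k$. For functions on $\Lambda$ we set $\langle u,v\rangle=h^d\sum_au_a\cdot v_a$ and $\|u\|^2=\langle u,u\rangle$, so that $\|u\|_\infty\le h^{-d/2}\|u\|$. For $b\in\Z^d$ we write $\delta_bu=(u(\cdot+hb)-u)/h$. Discrete operators also act on functions of the continuous label $\alpha$.

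\subsection{Deterministic particle approximation}

Let $\Mc$ be a compact set of matrices with positive determinant whose interior contains all $DX(t,\alpha)$. For a finite symmetric set $B\subset\Z^d\setminus\{0\}$, write $A^\sharp=(Ab)_{b\in B}$ and $\delta u=(\delta_bu)_{b\in B}$. Given points $z=(z_b)_{b\in B}$ and weights $w=(w_b)_{b\in B\cup\{0\}}$, let
\[
\ell_b(y)=|z_b|^2-2y\cdot z_b+w_0-w_b,\qquad V(z,w)=\bigcap_{b\in B}\{\ell_b\ge0\},\qquad S_b=V(z,w)\cap\{\ell_b=0\}.
\]
We only consider $|w|\le r_0$ and $|z-A^\sharp|\le r_0$ for some $A\in\Mc$, in the maximum norm. A configuration is \emph{admissible} at time $t$ if $\|x-X(t)\|_\infty\le r_0h/4$.

The maps $X(t,\cdot)$ and $A\in\Mc$ are uniformly bi-Lipschitz. The constraints with $|b|=1$ confine $V(z,w)$ to a fixed ball of radius $R$, and the constraints with $|b|$ large are inactive there. We can therefore fix $B$ large and $r_0$ small so that the following holds. The points $z_b$ are nonzero and distinct. The weighted cell of $0$ in the lattice $A\Z^d$ is $V(A^\sharp,w)$. Admissible configurations satisfy $|x_a-x_{a'}|\ge c|a-a'|$, and their cells for the weights $h^2w$ are $x_a+hV(\delta x_a,(w_{a+hb})_b)$.

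For $0\le\sigma\le r_0$, let $\Vc^\sigma(z)$ and $\Gamma^\sigma_b(z)$ be the averages of
\[
|V(z,w)|\qquad\text{and}\qquad\frac1{|z_b|}\int_{S_b}y\dd\mathcal H^{d-1}(y)
\]
over $w=\sigma\theta$ with respect to $\prod\eta(\theta_b)\dd\theta_b$. Identity \eqref{eq:exact} below is the known exactness of the Voronoi gradient \cite{SE,Sp}.

\begin{lemma}\label{lem:geo}
The functions $\Phi^\sigma=D\Vc^\sigma$ and $\Phi^\sigma=\Gamma_b^\sigma$ are bounded and Lipschitz, uniformly in $\sigma\in[0,r_0]$. For $\sigma>0$,
\begin{equation}\label{eq:der}
|D^k\Phi^\sigma|\le C_k\sigma^{1-k}\quad(k\ge1),\qquad|\Phi^\sigma-\Phi^0|\le C\sigma,\qquad|\Vc^\sigma-\Vc^0|\le C\sigma^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:exact}
\sum_b\Gamma^\sigma_b(z)\otimes z_b=\Vc^\sigma(z)\,\mathrm{Id},
\end{equation}
and for $A\in\Mc$
\begin{equation}\label{eq:lattice}
\Vc^\sigma(A^\sharp)=\det A,\qquad\Gamma^\sigma_{-b}(A^\sharp)=-\Gamma^\sigma_b(A^\sharp),\qquad D\Vc^\sigma(A^\sharp)\zeta=0\ \text{ if }\zeta_{-b}=\zeta_b\text{ for all }b.
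\end{equation}
\end{lemma}

\begin{proof}
For $w=0$ the hyperplanes $\{\ell_b=0\}$ are distinct. Hence, for $b'\ne b$, the restriction of $\ell_{b'}$ to $\{\ell_b=0\}$ is a nonzero affine function. By compactness, reducing $r_0$ if needed,
\begin{equation}\label{eq:slab}
\mathcal H^{d-1}\big(\{\ell_b=0,\ |\ell_{b'}|\le\lambda,\ |y'|\le R\}\big)\le C\lambda\qquad\text{for all }\lambda>0.
\end{equation}
Here $y'\in\R^{d-1}$ are isometric coordinates on $\{\ell_b=0\}$, centred at the point closest to $0$ and locally smooth in $(z_b,w_0,w_b)$.

The derivative of $|V|$ with respect to any parameter is $\sum_b(2|z_b|)^{-1}\int_{S_b}\partial\ell_b$. So, before averaging, the first derivatives of $|V|$ and the functions $\Gamma_b$ are sums of terms
\[
\int_{|y'|\le R}g(y';z,w_0,w_b)\prod_{b'\ne b}\one_{\{\ell_{b'}\ge0\}}\dd y'
\]
with $g$ smooth. By \eqref{eq:slab} they are Lipschitz in $(z,w)$. This gives the Lipschitz bounds and, since $\int\theta\eta=0$, the last two estimates in \eqref{eq:der}. Averaging over $w_{b'}$ replaces $\one_{\{\ell_{b'}\ge0\}}$ by $H(\ell^0_{b'}/\sigma)$, where $H'=\eta$ and $\ell^0_{b'}$ is $\ell_{b'}$ with $w_{b'}=0$. After $k$ differentiations in $z$, each term is either bounded, or bounded by $C\sigma^{-k}$ and supported where some $|\ell^0_{b'}|\le\sigma$. By \eqref{eq:slab} the first estimate follows.

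The outer normal on $S_b$ is $z_b/|z_b|$, so \eqref{eq:exact} is the divergence theorem. The weighted cells of $A\Z^d$ tile the torus $\R^d/nA\Z^d$, and their averaged volumes are all equal. Hence they equal $\det A$. The other two identities follow from the symmetry under $(z_b)\mapsto(-z_{-b})$, which fixes $A^\sharp$.
\end{proof}

\begin{lemma}\label{lem:equal}
Let $A\in\Mc$.
\begin{enumerate}
\item[(i)] If exactly $d+1$ Voronoi cells of $A\Z^d$ meet at every vertex, then $\Vc^\sigma=\Vc^0$ and $\Gamma^\sigma_b=\Gamma^0_b$ in a fixed neighbourhood of $A^\sharp$, for all small $\sigma$.
\item[(ii)] If $d=2$, there is $C_*=C_*(\Mc,B)$ such that these equalities hold for $|z-A^\sharp|<\sigma$, provided $|Ab\cdot Ab'|\geq C_*\sigma$ for all bases $(b,b')$ of $\Z^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z$. Suppose that for all $|w|\le\sigma$ exactly $d$ constraints are active at each vertex of $V(z,w)$. Then the combinatorial type is constant and the vertices are affine in $w$. So $|V|$ and $\int_{S_b}y$ are polynomials of degree at most $d$ in $w$, and their averages equal their values at $w=0$. This proves (i).

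Every planar lattice has an obtuse superbase \cite{CS}: vectors $v_j=Ab_j$, $j=1,2,3$, with zero sum, any two of which form a basis, such that $p_{ij}=-v_i\cdot v_j\ge0$ for $i\ne j$. If all $p_{ij}>0$, the Voronoi cell is the hexagon whose vertices are the circumcentres of the triangles $(0,v_i,-v_j)$. At the circumcentre of $(0,v_1,-v_2)$, the constraint of the lattice vector $kv_1-lv_2$ has the value
\[
p_{13}k(k-1)+p_{23}l(l-1)+p_{12}(k+l)(k+l-1).
\]
This is at least $2\min p_{ij}\ge2C_*\sigma$, unless the vector is $0$, $v_1$ or $-v_2$. A perturbation of $(z,w)$ of size $\sigma$ moves the six points by $O(\sigma)$. If $C_*$ is large they remain the vertices of the cell, with two active constraints each, and (ii) follows.
\end{proof}

For an admissible configuration and a function $p$ on $\Lambda$ define
\[
\tau(x)=\Vc^\sigma(\delta x),\qquad G(x)p=\sum_b\Gamma^\sigma_b(\delta x)\,\delta_bp ,
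\]
so that $\tau_a(x)=N|V_a|_\sigma$. At fixed weights,
\[
\frac{d}{dt}|V_i|=\sum_j\frac1{|x_j-x_i|}\int_{V_i\cap V_j}\big[(y-x_i)\cdot\dot x_i-(y-x_j)\cdot\dot x_j\big].
\]
Multiplying by $p_i$, summing and averaging over the weights, we get
\begin{equation}\label{eq:dual}
\langle p,\tau'(x)v\rangle=-\langle G(x)p,v\rangle .
\end{equation}
Thus the Voronoi scheme ($\sigma=0$) and the rounded scheme ($\sigma=h^{1-\eps}$) both read
\begin{equation}\label{eq:scheme}
\tau(x)=\vartheta(p),\qquad\dot x=-G(x)p-\Kc(x).
\end{equation}
By Lemma~\ref{lem:geo} the vector field is locally Lipschitz. The solution exists and is unique as long as it stays in the interior of the admissible set.

\subsection{Bounds on the interaction term}

By \eqref{eq:k2} we have $|D^kK(z)|\le C_k|z|^{2-d-k}$ for $k\geq1$.

\begin{lemma}\label{lem:K}
The following hold uniformly in $t$.
\begin{enumerate}
\item[(i)] $\|\Kc(X)-\Kc_0(X)\|_{C^k(\I)}\le C_kh^2$ for all $k$.
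\item[(ii)] $\|\Kc(x)-\Kc(\tilde x)\|\le C\|x-\tilde x\|$ for admissible $x,\tilde x$.
\item[(iii)] The linearization $\Kc_0'(X)$ is bounded on $C^\varrho(\I)$ for every noninteger $\varrho>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only the part of the integrand which is even in $\beta$ contributes. Since $\nabla K$ is odd, this part and each of its $\alpha$-derivatives satisfy $|D^l_\beta g|\le C_l|\beta|^{2-d-l}$. Use a smooth dyadic partition of unity. The piece supported in $|\beta|\le2h$ contributes $O(h^2)$ to the sum and to the integral. By Poisson summation, the piece at $|\beta|\sim2^jh$ has quadrature error at most $C(2^jh)^22^{-j(d+3)}$. These errors add up to $O(h^2)$.

(ii) The admissible set is convex, so it suffices to bound
\[
(\Kc'(x)v)_a=h^d\sum_{a'\ne a}D^2K(x_a-x_{a'})(v_a-v_{a'}).
\]
Extend $v$ by the value $v_a$ on $X(a+[0,h)^d)$. For $y$ in this set, the bounds on $D^2K$ and $D^3K$ give
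\[
\Big|h^d\sum_{a'\ne a}D^2K(x_a-x_{a'})v_{a'}-\int_{|y-y'|>h}D^2K(y-y')(v\rho)(y')\dd y'\Big|\le C\sum_{a'}\frac{|v_{a'}|}{(1+|a-a'|/h)^{d+1}} .
\]
The right-hand side is a convolution with a summable kernel. The truncated singular integrals are uniformly bounded on $L^2$ by the Calder\'on--Zygmund theorem. For constant $v$ they are uniformly bounded functions, because $\rho$ is smooth. This controls the coefficient of $v_a$, and (ii) follows.

(iii) With $\hat\xi=\xi\circ X^{-1}$, the function $\Kc_0'(X)\xi$ is $(D^2K*\rho)\hat\xi-D^2K*(\rho\hat\xi)$ composed with $X$. The claim is the Schauder estimate for the Newtonian potential.
\end{proof}

\section{Estimates on the relative energy of the particle approximations}\label{sec:energy}

In this section we compare a solution of \eqref{eq:scheme}, for $\sigma=0$ or $\sigma=h^{1-\eps}$, with an approximate solution whose pressure is smooth. A \emph{reference pair} is a pair $(Y,\bar p)$ of functions of $(t,\alpha)$, with $Y-X$ and $\bar p$ periodic, such that for all $t\in[0,T]$
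\begin{equation}\label{eq:ref}
\begin{gathered}
\|Y-X\|_{C^1}+\|\bar p-P(X)\|_{C^0}\le h^{1+\eps/2},\\
\|Y-X\|_{C^2}+\|\bar p\|_{C^2}+\|\partial_tY\|_{C^1}+\|\partial_t\bar p\|_{C^0}+h\|\partial_t\bar p\|_{C^1}\le C .
\end{gathered}
\end{equation}
Its residuals are
\begin{equation}\label{eq:res}
e=\tau(Y)-\vartheta(\bar p),\qquad F=\partial_tY+G(Y)\bar p+\Kc(Y).
\end{equation}
The vector field $\omega=DY^{-T}\nabla\bar p$ satisfies
\begin{equation}\label{eq:omega}
|\delta_b\bar p-\omega\cdot\delta_bY|\le Ch,\qquad|\omega|+|\delta\omega|+h|\partial_t\omega|\le C .
\end{equation}
Given an admissible solution $(x,p)$ of \eqref{eq:scheme}, we set on $\Lambda$
\[
r=x-Y,\qquad u=p-\bar p-\omega\cdot r .
\]

\begin{lemma}\label{lem:energy}
It holds
\begin{equation}\label{eq:en1}
\frac d{dt}\|r\|^2+c\|u\|^2\le C\Big(\|r\|^2+\big\langle|u|,|e|+|\delta r|^2\big\rangle+\big\langle|r|,|e|+|F|\big\rangle\Big).
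\end{equation}
Moreover, let $M=|e|+h|\partial_te|+|F|$ and $\Dc=\|u\|^2+h\|G(x)u\|^2+h\|\dot r\|^2$. There is a function $\Ec(t)$, comparable to $\|r\|^2+h\|u\|^2$, such that
\begin{equation}\label{eq:en2}
\frac d{dt}\Ec+c\,\Dc\le C\Big(\|r\|^2+\big\langle|u|,M+|\delta r|^2\big\rangle+\big\langle|r|,M\big\rangle+h\|M\|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Denote by $\mathcal O(r)$ any term of norm at most $C\|r\|$, for instance $h\,\delta r$. By \eqref{eq:omega}, the Lipschitz continuity of $\Gamma_b$ and \eqref{eq:exact},
\begin{align*}
(G(x)-G(Y))\bar p&=\sum_b\big(\Gamma_b(\delta x)-\Gamma_b(\delta Y)\big)(\omega\cdot\delta_bY)+\mathcal O(r)\\
&=(\tau(x)-\tau(Y))\,\omega-\sum_b\Gamma_b(\delta x)(\omega\cdot\delta_br)+\mathcal O(r)\\
&=(\tau(x)-\tau(Y))\,\omega-G(x)(\omega\cdot r)+\mathcal O(r).
\end{align*}
By the mean value theorem,
\begin{equation}\label{eq:mv}
\tau(x)-\tau(Y)=\vartheta(p)-\vartheta(\bar p)-e=-\kappa\,(u+\omega\cdot r)-e,\qquad c\le\kappa\le C .
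\end{equation}
Subtracting \eqref{eq:res} from \eqref{eq:scheme} we therefore obtain
\begin{equation}\label{eq:rdot}
\dot r=-G(x)u+(\kappa u+e)\,\omega-F+\mathcal O(r).
\end{equation}
Multiply by $r$. By \eqref{eq:dual}, $-\langle G(x)u,r\rangle=\langle u,\tau'(x)r\rangle$. Since $D\Vc^\sigma$ is Lipschitz, $\tau'(x)r$ differs from $\tau(x)-\tau(Y)$ by at most $C|\delta r|^2$. Then \eqref{eq:mv} and Young's inequality give \eqref{eq:en1}.

Now let $\hat p=p-u=\bar p+\omega\cdot r$ and $\Psi=-\int_0^uv\,\vartheta'(\hat p+v)\dd v$, which is comparable to $u^2$. Then
\[
\partial_t\Psi=-u\,\vartheta'(p)(\partial_tp-\partial_t\hat p)+O(u^2|\partial_t\hat p|).
\]
The functions $u$ and $\partial_t\bar p$ are bounded. Also $|\partial_t\hat p-\partial_t\bar p|\le C(|r|/h+|\dot r|)$ and $|\vartheta'(p)-\vartheta'(\bar p)|\le C(|u|+|r|)$. Hence
\[
\partial_t\Psi=-u\,\partial_t\big[\vartheta(p)-\vartheta(\bar p)\big]+O\big(|u|(|u|+|r|/h+|\dot r|)\big).
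\]
Next,
\[
\partial_t\big[\vartheta(p)-\vartheta(\bar p)\big]=\tau'(x)\dot r+(\tau'(x)-\tau'(Y))\partial_tY+\partial_te,
\]
and the middle term is at most $C|\delta r||\delta\partial_tY|\le C|\delta r|$. Using \eqref{eq:dual} again,
\[
\frac d{dt}\langle\Psi,1\rangle\le\langle G(x)u,\dot r\rangle+\langle|u|,|\partial_te|\rangle+C\|u\|\big(\|u\|+\|r\|/h+\|\dot r\|\big).
\]
By \eqref{eq:rdot},
\[
2\langle G(x)u,\dot r\rangle+\|G(x)u\|^2+\|\dot r\|^2=\|\dot r+G(x)u\|^2\le C\big(\|u\|^2+\|r\|^2+\|M\|^2\big).
\]
Set $\Ec=\|r\|^2+h\langle\Psi,1\rangle$. The last two inequalities, \eqref{eq:en1} and Young's inequality give \eqref{eq:en2}.
\end{proof}

If $\|\delta r\|_\infty\le Ch$, then $\||\delta r|^2\|\le C\|r\|$. So \eqref{eq:en1} and Gronwall's lemma have the following consequence.

\begin{corollary}\label{cor:stab}
If $\|\delta r\|_\infty\le C_1h$ on $[0,t]$, then, with $C$ depending on $C_1$,
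\[
\|r(t)\|^2\le C\|r(0)\|^2+C\int_0^t\big(\|e\|^2+\|F\|^2\big).
\]
\end{corollary}

\section{Approximate solutions}

This section is devoted to the following result. Throughout, $\sigma=h^{1-\eps}$, and we drop it from $\Vc$ and $\Gamma_b$.

\begin{proposition}\label{prop:approx}
For the rounded scheme, the reference pair $(X,P(X))$ has residuals $|e|+|F|\le Ch^2$. Moreover, there is a reference pair $(Y,\bar p)$ with $Y(0)=X_0$ and
\[
|e|+|\partial_te|+|F|\le h^{d+2}\qquad\text{on }[0,T]\times\I .
\]
\end{proposition}

The corrections vary on the scale $\sigma$, and each of them gains a factor $h/\sigma=h^\eps$. To keep track of this, let $|g|_k=\sum_{j\le k}\sigma^j\|D^j_\alpha g\|_{L^\infty(\I)}$. For functions $g(t,\alpha)$ depending on $h$ we write
\begin{align*}
&g\in\sS^\mu&&\text{if }\ \sup_t|g|_k\le C_{k,\kappa}h^{\mu-\kappa}\ \text{ for all }k\in\N,\ \kappa>0,\\
&g\in\sI^\mu&&\text{if }\ \int_0^T|g|_k\dd t+\sigma\sup_t|g|_k\le C_{k,\kappa}h^{\mu-\kappa}\ \text{ for all }k\in\N,\ \kappa>0,\\
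&g\in\sA^\mu&&\text{if }\ g\in\sS^\mu\text{ and }\partial_tg\in\sI^\mu .
\end{align*}
Then $\sS^\mu\subset\sI^\mu\subset\sS^{\mu-1+\eps}$. Exponents add in the products $\sS\cdot\sS\subset\sS$, $\sS\cdot\sI\subset\sI$ and $\sA\cdot\sA\subset\sA$. A derivative in $\alpha$ lowers the exponent by $1-\eps$. By Taylor's formula, $\delta_bg$ lies in every class containing $Dg$, and $h^{-1}(\delta_bg-Dg\,b)$ lies in every class containing $D^2g$.

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
We look for $Y=X+\xi$ and $\bar p=P(Y)+q$, and set $U=(\xi,q)$. By \eqref{eq:exact}, $G(Y)[P(Y)]=\tau(Y)\nabla P(Y)+hE(Y,\delta Y)$, where
\[
E(y,z)=\sum_b\Gamma_b(z)\int_0^1(1-\theta)D^2P(y+\theta hz_b)[z_b,z_b]\dd\theta .
\]
Hence $F=f+e\nabla P(Y)$, where $\Nc(U)=(e,f)$ is given by
\[
e=\Vc(\delta Y)-\vartheta(\bar p),\qquad f=\partial_tY+\vartheta(\bar p)\nabla P(Y)+hE(Y,\delta Y)+G(Y)q+\Kc(Y).
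\]
We shall approximate the derivative of $\Nc$ by the $h$-independent operator $L=(L_1,L_2)$,
\begin{align*}
L_1U&=\cof DX:D\xi-\vartheta'\,(q+\nabla P\cdot\xi),\\
L_2U&=\partial_t\xi+\cof DX\,\nabla q+\vartheta'\,(q+\nabla P\cdot\xi)\nabla P+\vartheta\,D^2P\,\xi+\Kc_0'(X)\xi .
\end{align*}
Here the derivatives of $P$ are evaluated at $X$, and $\vartheta,\vartheta'$ at $P(X)$. The classes of corrections and of residuals are
\begin{align*}
\Uc^\mu&=\{(\xi,q):\ \xi,D\xi,q\in\sA^\mu,\ \ Dq,D^2q\in\sI^\mu,\ \ \xi(0)=0,\ \ q(0)\in\sigma\sS^\mu\},\\
\Rc^\mu&=\{(e,f):\ e\in\sA^\mu,\ \ f,Df\in\sI^\mu,\ \ e(0)\in\sigma\sS^\mu\}.
\end{align*}
Let $z^0=(DX)^\sharp$.

\emph{Step 1: $\Nc(0)\in\Rc^{1+\eps}$.} We have $\delta X=z^0+h\zeta^1+h^2\zeta^2$, where $\zeta^1_b=\frac12D^2X[b,b]$ is even in $b$ and $\zeta^2$ is uniformly smooth. Expand $\Vc(\delta X)$ around $z^0$ with second order integral remainder. By \eqref{eq:lag} and \eqref{eq:lattice}, the terms of order $1$ and $h$ in $e$ vanish. Next, $f=hE(X,\delta X)+\Kc(X)-\Kc_0(X)$. The sum $\sum_b\Gamma_b(z^0)D^2P(X)[z^0_b,z^0_b]$ vanishes by \eqref{eq:lattice}, so $E(X,\delta X)$ carries a further factor $h$. By \eqref{eq:der} and Lemma~\ref{lem:K}(i),
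\[
|e|_k+\sigma|\partial_te|_k+|f|_k\le C_kh^2 .
\]
As $h^2/\sigma=h^{1+\eps}$, this proves the claim, and also the first assertion of the proposition.

\emph{Step 2: if $U\in\Uc^{1+\eps}$ and $U'=(\xi',q')\in\Uc^\mu$, then $(\Nc'(U)-L)U'\in\Rc^{\mu+\eps}$.} We have $\delta Y-z^0\in\sA^1$. Let $\Phi$ be $D\Vc$ or $\Gamma_b$. By \eqref{eq:der} and the chain rule, $D\Phi$ and $\sigma D^2\Phi$, evaluated on the segment from $z^0$ to $\delta Y$, lie in $\sS^0$. Therefore
\begin{equation}\label{eq:comp}
\Phi(z^0)\in\sA^0,\qquad\Phi(\delta Y)-\Phi(z^0)\in\sS^1\cap\sA^\eps .
\end{equation}
Differentiating $\Vc(A^\sharp)=\det A$ and using \eqref{eq:exact}, we find
\[
D\Vc(z^0)(D\xi')^\sharp=\cof DX:D\xi',\qquad\sum_b\Gamma_b(z^0)\otimes b=\cof DX .
\]
So the first component of $(\Nc'(U)-L)U'$ is
\[
\big(D\Vc(\delta Y)-D\Vc(z^0)\big)\delta\xi'+D\Vc(z^0)\big(\delta\xi'-(D\xi')^\sharp\big)+Z_1,
\]
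where $Z_1$ is linear in $(\xi',q')$, with coefficients which are smooth functions of $(t,\alpha,\xi,q)$ vanishing at $(\xi,q)=0$. By \eqref{eq:comp} each term is in $\sA^{\mu+\eps}$. At $t=0$ only a smooth multiple of $q(0)q'(0)$ remains, and it lies in $\sigma\sS^{\mu+\eps}$.

The second component is
\begin{align*}
&Z_2+h\,DE(Y,\delta Y)[\xi',\delta\xi']+\sum_bD\Gamma_b(\delta Y)[\delta\xi']\,\delta_bq\\
&+\sum_b\big(\Gamma_b(\delta Y)-\Gamma_b(z^0)\big)\delta_bq'+\sum_b\Gamma_b(z^0)(\delta_bq'-b\cdot\nabla q')\\
&+\big(\Kc'(Y)-\Kc'(X)\big)\xi'+\big(\Kc'(X)-\Kc_0'(X)\big)\xi',
\end{align*}
with $Z_2$ of the same form as $Z_1$. The first five terms are in $\sI^{\mu+1}$ by the rules above. In the sixth, the summand is $|\beta|^{1-d}$ times a function in $\sS^{\mu+1+\eps}$, uniformly in $\beta$, because $D\xi\in\sS^{1+\eps}$ and $D\xi'\in\sS^\mu$. The seventh is the quadrature error of an integrand $g$ with
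\[
|g|+|\beta||D_\beta g|\le C|\beta|^{1-d}\|D\xi'\|_{L^\infty},
\]
so it is at most $Ch|\log h|\,\|D\xi'\|_{L^\infty}$. The same argument applies to its $\alpha$-derivatives, and this term is in $\sS^{\mu+1}$. Thus the second component lies in $\sI^{\mu+1}$, and its gradient lies in $\sI^{\mu+\eps}$.

\emph{Step 3: for $(e,f)\in\Rc^\mu$ there is $U\in\Uc^\mu$ with $LU=(e,f)$.} Set $\xi(0)=0$ and $q(0)=-e(0)/\vartheta'$. Then $L_1U=e$ is equivalent to its time derivative, in which we substitute $\partial_t\xi$ from $L_2U=f$. We get
\begin{equation}\label{eq:parab}
\partial_tq-\mathcal Pq=\mathcal B\xi+g .
\end{equation}
The operator $\mathcal P$ has smooth coefficients and principal part $|\vartheta'|^{-1}(\cof DX)^T(\cof DX):D^2$, so it is uniformly elliptic. By Lemma~\ref{lem:K}(iii), $\mathcal B$ is bounded from $C^{\varrho+1}$ to $C^\varrho$ for noninteger $\varrho>0$. The function $g$ is a combination of $\partial_te$, $f$ and $Df$ with smooth coefficients, so $g\in\sI^\mu$.

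We use two standard parabolic estimates in noninteger H\"older spaces \cite{Lu}. First, for $0<\varrho\le\varrho'<\varrho+2$, the evolution operator of $\mathcal P$ from time $t'$ to time $t$ maps $C^\varrho$ to $C^{\varrho'}$ with norm at most $C(t-t')^{-(\varrho'-\varrho)/2}$. Second, if $v(0)=0$, then
\begin{equation}\label{eq:schauder}
\sup_{[0,t]}\|v\|_{C^{\varrho+2}}\le C\sup_{[0,t]}\|\partial_tv-\mathcal Pv\|_{C^\varrho}.
\end{equation}
Write $q=q_1+q_2$, where $\partial_tq_1-\mathcal Pq_1=g$ and $q_1(0)=q(0)$. Apply the first estimate with $\varrho=k+2\kappa$ and $\varrho'=k+2+\kappa$, where $\kappa$ is small. The kernel in time is integrable, so convolution with it is bounded on $L^1(0,T)$ and on $L^\infty(0,T)$. For the supremum in time of the contribution of $q(0)$, take instead $\varrho=\varrho'=k+2+\kappa$ and use $q(0)\in\sigma\sS^\mu$. Since $\|v\|_{C^{k+\kappa}}\le C\sigma^{-k-\kappa}|v|_{k+1}$, this gives $q_1,Dq_1,D^2q_1\in\sI^\mu$.

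By \eqref{eq:parab} and \eqref{eq:schauder}, $q_2$ is a linear function of $\xi$ with
\[
\sup_{[0,t]}\|q_2\|_{C^{\varrho+2}}\le C\sup_{[0,t]}\|\xi\|_{C^{\varrho+1}} .
\]
So $L_2U=f$ is a linear Volterra equation for $\xi$ in $C^{\varrho+1}$. It has a unique solution, and by Gronwall's lemma
\[
\sup_{[0,T]}\|\xi\|_{C^{\varrho+1}}\le C\int_0^T\big(\|q_1\|_{C^{\varrho+2}}+\|f\|_{C^{\varrho+1}}\big)\dd t .
\]
Taking $\varrho=k+\kappa$, we find $\xi,D\xi,q_2,Dq_2,D^2q_2\in\sS^\mu$. The equations then give $\partial_t\xi,D\partial_t\xi,\partial_tq\in\sI^\mu$, and integration in time gives $q\in\sS^\mu$.

\emph{Step 4: iteration.} Let $U_0=0$. Suppose that $U_j\in\Uc^{1+\eps}$ and $\Nc(U_j)\in\Rc^\mu$ with $\mu=1+(j+1)\eps$. Solve $LU'=-\Nc(U_j)$ by Step 3 and set $U_{j+1}=U_j+U'$. By Step 2,
\[
\Nc(U_{j+1})=\int_0^1\big(\Nc'(U_j+\theta U')-L\big)U'\dd\theta\in\Rc^{\mu+\eps}.
\]
After finitely many steps the residuals are as small as required. Finally, $U\in\Uc^{1+\eps}$ implies $\xi,D\xi,q\in\sS^{1+\eps}$ and $D^2\xi,Dq,D^2q,\partial_t\xi,D\partial_t\xi,\partial_tq\in\sS^{2\eps}$. This gives \eqref{eq:ref}.
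\end{proof}

\section{Flips and $L^\infty$ bounds in the plane}

Here $d=2$ and $\sigma=h^{1-\eps}$ with $\eps<1/2$. We estimate the region in which the two schemes differ, and we show that the dissipation $\Dc$ controls $u$ pointwise better than $\|u\|$ does.

\subsection{The flip region}

With $C_*$ as in Lemma~\ref{lem:equal}, let $\Lc_t$ be the set of $a\in\Lambda$ such that $|DX(t,a)b\cdot DX(t,a)b'|\le C_*\sigma$ for some basis $(b,b')$ of $\Z^2$. Only finitely many bases matter, here and in \eqref{eq:transv}, because $|Ab|^2|Ab'|^2=(Ab\cdot Ab')^2+(\det A)^2$. Divide $\Lambda$ into rectangles $Q$ with sides between $h^{1/2}$ and $3h^{1/2}$, and let $n_Q(t)$ be the number of points of $Q\cap\Lc_t$.

We shall use twice the following elementary bound: if $|\psi^{(l)}|\ge c$ on an interval, with $l\geq1$, then
\begin{equation}\label{eq:vdc}
|\{|\psi|\le\lambda\}|\le C\lambda^{1/l}.
\end{equation}

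\begin{lemma}\label{lem:layer}
If $X_0$ is transversal, then
\[
\sup_t\|\one_{\Lc_t}\|^2\le C\sigma^{1/2},\qquad
\Big\|\int_0^T\one_{\Lc_t}\dd t\Big\|^2\le C\sigma^2|\log h|,\qquad
\int_0^T\sum_Qn_Q^2\dd t\le Ch^{-7/2}\sigma^2|\log h| .
\]
\end{lemma}

\begin{proof}
It suffices to treat one function $s$, which we extend smoothly beyond $t=0$ and $t=T$. If $|s(t,a)|\le C_*\sigma$, then $|s(t,\cdot)|\le\lambda:=2C_*\sigma$ on $a+[0,h)^2$. So sums over the grid are bounded by the corresponding integrals over $\{|s|\le\lambda\}$. This set is covered by finitely many small boxes centred at zeros of $s$.

At a zero of $s$, either $\partial_{\alpha_1}s\ne0$, or the differential of $(s,\partial_{\alpha_1}s)$ has rank two. In both cases some directional derivative in $\alpha$, of order one or two, is nonzero. The first bound follows from \eqref{eq:vdc}.

Let $y$ be either $t$ or $\alpha_1$, and let $y'$ denote the other two variables. We claim that
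\begin{equation}\label{eq:lines}
\int\big|\{y:|s(y,y')|\le\lambda\}\big|^2\dd y'\le C\lambda^2|\log\lambda| .
\end{equation}
It is enough to prove this in each box, and it is clear where $|\partial_ys|\ge c$. Near a zero of $(s,\partial_ys)$, put $s_v(y,y')=(s(y+v,y')-s(y,y'))/v$. The left-hand side is at most
\[
\int\big|\{(y,y'):\ |s|\le\lambda,\ |s_v|\le2\lambda/|v|\}\big|\dd v ,
\]
where $|v|$ is bounded by the side of the box. If the box is small, $(s,s_v)$ is $C^1$-close to $(s,\partial_ys)$. By \eqref{eq:transv} it is completed by a linear function to a chart which is bi-Lipschitz uniformly in $v$. So the integrand is at most $C\lambda\min\{1,\lambda/|v|\}$, and \eqref{eq:lines} follows.

With $y=t$, \eqref{eq:lines} is the second bound. Each $Q$ meets at most $Ch^{-1/2}$ rows $\{a_2=\mathrm{const}\}$ of the grid. By the Cauchy--Schwarz inequality,
\[
\sum_Qn_Q^2\le Ch^{-1/2}\sum_{\rm rows}\#(\Lc_t\cap{\rm row})^2\le Ch^{-7/2}\int\big|\{\alpha_1:|s|\le\lambda\}\big|^2\dd\alpha_2 .
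\]
The third bound follows from \eqref{eq:lines} with $y=\alpha_1$.
\end{proof}

\begin{lemma}\label{lem:generic}
The transversal maps are open and dense in $\Xc_T$.
\end{lemma}

\begin{proof}
The map $X$ depends smoothly on $X_0$, so openness follows by compactness. Let $\partial$ be $\partial_t$ or $\partial_{\alpha_1}$. We shall show that at each zero $(\bar t,\bar\alpha)$ of $(s,\partial s)$, the variations of $(s,\partial s)(\bar t,\bar\alpha)$ under variations of $X_0$ span $\R^2$. By compactness there is then a finite-dimensional family $X_0+\sum\lambda_j\xi_j$ in which, for small $\lambda$, all the relevant maps $(s,\partial s)$ are submersions in $\lambda$ at their zeros. By Sard's theorem, \eqref{eq:transv} holds for almost every small $\lambda$, which gives density.

If $X_0$ is composed with an area-preserving diffeomorphism of $\I$, then $\rho$ is unchanged and $X$ is composed with the same map. Let $\ell$ be the linear form with $\ell(b)=1$ and $\ell(b')=0$. Use the flow of a divergence-free field equal to $\chi(\ell(\alpha-\bar\alpha))\,b'$ near $\bar\alpha$. The variation of $s$ is
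\[
\chi\,b'\cdot\nabla s+\chi'\,|DXb'|^2 .
\]
With $\chi(y)=y$ it is nonzero at $\bar\alpha$. With $\chi(y)=y^2$ it vanishes at $\bar\alpha$, and its $\alpha_1$-derivative there is $2\ell(e_1)|DXb'|^2$. Exchanging $b$ and $b'$ if necessary, $\ell(e_1)\ne0$. This settles the case $\partial=\partial_{\alpha_1}$.

For $\partial=\partial_t$ we still need a variation which fixes $s$ and changes $\partial_ts$. Let $\bar x$, $v$, $v'$ be the values of $X$, $DXb$, $DXb'$ at $(\bar t,\bar\alpha)$. There $\partial_ts=-2\partial_v\partial_{v'}(W'(\rho)+K*\rho)(\bar t,\bar x)$. Vary $X_0$ so that $\rho_0$ varies in an arbitrary smooth direction $\zeta_0$ of mean zero. Then compose with area-preserving maps so that $X(\bar t,\bar\alpha)$ stays fixed and $DX(\bar t,\bar\alpha)$ changes only by a scalar factor. Thus $s(\bar t,\bar\alpha)$ remains zero, and the variation of $\partial_ts$ is $-2J(\zeta(\bar t))$, where $\zeta$ solves the linearized equation with datum $\zeta_0$ and
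\[
J(\zeta)=\partial_v\partial_{v'}\big(W''(\rho(\bar t))\,\zeta+K*\zeta\big)(\bar x).
\]
Since $W''>0$, the distribution $J$ has order two. In particular it is not a constant, which suffices if $\bar t=0$. If $\bar t>0$, let $\psi$ solve the adjoint equation
\[
-\partial_t\psi=\phi'(\rho)\Delta\psi-(\nabla K*\rho)\cdot\nabla\psi+\sum_j\partial_jK*(\rho\,\partial_j\psi),\qquad\psi(\bar t)=J .
\]
It is smooth for $t<\bar t$, and $J(\zeta(\bar t))=\int\psi(0)\zeta_0$. If this vanished for all $\zeta_0$, then $\psi(0)$ would be constant. Recall the backward uniqueness theorem \cite{LM}: a smooth function with $\|\partial_t\psi+\dive(\phi'(\rho)\nabla\psi)\|_{L^2}\le C\|\psi\|_{H^1}$ and $\psi(0)=0$ vanishes identically. As constants solve the adjoint equation, $\psi$ would be constant, and so would $J$. This is a contradiction.
\end{proof}

\subsection{$L^\infty$ bound on the pressure}

In the next lemma $G$ is the gradient of the unrounded scheme.

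\begin{lemma}\label{lem:nash}
There is $\nu\in(0,1/4]$, independent of $\eps$, with the following property. Let $x$ be admissible at time $t$, with $\|\delta(x-X)\|_\infty\le h^{1/2}$. Then, for every $u:\Lambda\to\R$,
\begin{align}
\|u\|_\infty^2&\le Ch^{-3/2+\nu}\big(\|u\|^2+h\|G(x)u\|^2\big),\label{eq:nash}\\
\sum_{Q:\,n_Q>0}\max_Q|u|^2&\le Ch^{-1}|\log h|\,\big(\|u\|^2+h\|G(x)u\|^2\big).\label{eq:trace}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: the symbol.} For $A\in\Mc$ let $G_A=\sum_b\Gamma^0_b(A^\sharp)\delta_b$, and take an obtuse superbase $v_j=Ab_j$. The side of the Voronoi cell orthogonal to $v_j$ has midpoint $v_j/2$ and length $\gamma_j|v_j|$, where the $\gamma_j\geq0$ are the cotangents of the angles of the triangle with sides $v_1,v_2,v_3$. After relabelling,
\begin{equation}\label{eq:gamma}
c\le\gamma_1,\gamma_2\le C,\qquad0\le\gamma_3\le C,
\end{equation}
and $\gamma_3=0$ if the lattice is rectangular. The operator $G_A$ multiplies $e^{ik\cdot a/h}$ by $ih^{-1}g(k)$. With $k_j=k\cdot b_j$, so that $k_3=-k_1-k_2$, we have
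\[
g=\sum_{j=1}^3\gamma_j\sin k_j\;v_j=\partial_1f\,v_1+\partial_2f\,v_2,\qquad f(k_1,k_2)=-\sum_{j=1}^3\gamma_j\cos k_j .
\]
Thus $|g|$ is comparable to $|\nabla f|$. The critical points of $f$ on $(\R/2\pi\Z)^2$ are the solutions of
\[
\gamma_1\sin k_1=\gamma_2\sin k_2=\gamma_3\sin k_3 .
\]

There are finitely many of them. Indeed, if the common value is zero, then $k_1,k_2\in\pi\Z$. Otherwise all $\gamma_j>0$, and the addition formula for the sine gives
\[
\frac{\cos k_2}{\gamma_1}+\frac{\cos k_1}{\gamma_2}=-\frac1{\gamma_3}
\]
and its cyclic permutations. This linear system determines the three cosines.

Moreover, $D^2f\ne0$ at every critical point. Indeed, $D^2f=0$ means that $\gamma_j\cos k_j=0$ for all $j$. Then $\cos k_1=\cos k_2=0$, so $\sin k_3=0$ while $\gamma_1\sin k_1\neq0$.

Fix parameters $\bar\gamma$ and a critical point, and choose linear coordinates $(y_1,y_2)$ in which $\partial_{y_1}^2f\ne0$ there. For $\gamma$ near $\bar\gamma$, the set $\{\partial_{y_1}f=0\}$ is locally an analytic graph $y_1=\zeta_\gamma(y_2)$. Let $\psi_\gamma(y_2)$ be the value of $\partial_{y_2}f$ on it. The critical point is isolated, so the analytic function $\psi_{\bar\gamma}$ has a nonzero derivative of some order $l$. This persists for nearby $y_2$ and $\gamma$. Where $|\nabla f|\le\lambda$ we have $|y_1-\zeta_\gamma(y_2)|+|\psi_\gamma(y_2)|\le C\lambda$. By \eqref{eq:vdc} and the compactness of the range \eqref{eq:gamma}, there is $l\geq2$ such that
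\[
|\{|g|\le\lambda\}|\le C\lambda^{1+1/l}\qquad\text{for all }A\in\Mc,\ \lambda>0.
\]
For rectangular lattices $|g|$ is comparable to $|\sin k_1|+|\sin k_2|$, and the measure is at most $C\lambda^2$. With $\nu=1/(2l)$ we conclude that
\begin{equation}\label{eq:Theta}
\Theta_A:=\int_{[-\pi,\pi]^2}\frac{\mathrm dk}{1+|g|^2/h}\le
\begin{cases}Ch^{1/2+\nu}&\text{for all }A\in\Mc,\\ Ch|\log h|&\text{if }A\Z^2\text{ is rectangular.}\end{cases}
\end{equation}

\emph{Step 2: localization.} Fourier inversion and the Cauchy--Schwarz inequality give, for finitely supported $v$ on $h\Z^2$,
\[
\max|v|^2\le C\,\Theta_A\sum_a\big(|v_a|^2+h|(G_Av)_a|^2\big).
\]
For each $Q$ choose $A\in\Mc$ with $|DX-A|\le Ch^{1/2}$ on $Q$. If $n_Q>0$ we can take $A\Z^2$ rectangular, because $\sigma\le h^{1/2}$. Let $\chi$ be a cutoff equal to $1$ on $Q$, supported within distance $h^{1/2}$ of $Q$, with $|\delta\chi|\le Ch^{-1/2}$. Near its support $|\delta x-A^\sharp|\le Ch^{1/2}$. By the Lipschitz continuity of $\Gamma_b^0$,
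\[
|G_A(\chi u)-\chi\,G(x)u|\le Ch^{-1/2}\max_{b\in B\cup\{0\}}|u(\cdot+hb)| .
\]
Hence $\max_Q|u|^2\le C\Theta_A\sum_{Q^*}(|u|^2+h|G(x)u|^2)$, where $Q^*$ is the $2h^{1/2}$-neighbourhood of $Q$. The sets $Q^*$ have bounded overlap, and $\sum_\Lambda|u|^2=h^{-2}\|u\|^2$. Both claims now follow from \eqref{eq:Theta}.
\end{proof}

\section{Convergence of the deterministic particle scheme}

We now have everything needed for the three theorems of the introduction.

\subsection{The rounded scheme}

\begin{proof}[Proof of Theorem~\ref{thm:alld}]
Let $(Y,\bar p)$ be the high order pair of Proposition~\ref{prop:approx}, and let $r=x-Y$. As long as $\|r\|_\infty\le h^2$, the configuration lies in the interior of the admissible set and $\|\delta r\|_\infty\le2h$. Corollary~\ref{cor:stab} and \eqref{eq:init} then give
\[
\|r\|\le Ch^{d+2},\qquad\|r\|_\infty\le Ch^{2+d/2}\le h^2/2 .
\]
By continuity, the solution exists on $[0,T]$ and satisfies these bounds.

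In particular $\|\delta(x-X)\|_\infty\le Ch$. We can therefore apply Corollary~\ref{cor:stab} again, with the reference pair $(X,P(X))$, and we get $\|x-X\|\le Ch^2$. Next, by Lemma~\ref{lem:geo},
\[
N|V_a|=\Vc^0(\delta x_a)=\det DX(t,a)+O(h)=\frac1{\rho(t,X(t,a))}+O(h).
\]
As $V_a$ lies within distance $Ch$ of $X(t,a)$, this proves \eqref{eq:main}. The last assertion follows from Lemma~\ref{lem:equal}(i) and compactness.
\end{proof}

The proof also shows that
\begin{equation}\label{eq:YX}
\sup_t\|Y-X\|\le Ch^2 .
\end{equation}

\subsection{The Voronoi scheme in the plane}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The first assertion is Lemma~\ref{lem:generic}. Take $\nu$ from Lemma~\ref{lem:nash}, $\eps=\nu/8$ and $\sigma=h^{1-\eps}$, and let $(Y,\bar p)$ be the high order pair of Proposition~\ref{prop:approx}. We use it as a reference pair for the unrounded scheme.

\emph{Step 1: the residuals.} In passing from the rounded to the unrounded scheme, $e$, $\partial_te$ and $F$ change respectively by
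\[
(\Vc^0-\Vc^\sigma)(\delta Y),\qquad(D\Vc^0-D\Vc^\sigma)(\delta Y)\,\delta\partial_tY,\qquad\sum_b(\Gamma_b^0-\Gamma_b^\sigma)(\delta Y)\,\delta_b\bar p .
\]
Since $|\delta Y-(DX)^\sharp|\le Ch<\sigma$, these terms vanish outside $\Lc_t$ by Lemma~\ref{lem:equal}(ii). By \eqref{eq:der}, the first is $O(\sigma^2)$ and the second is $O(\sigma)$. By \eqref{eq:omega} and \eqref{eq:exact}, the third equals $(\Vc^0-\Vc^\sigma)(\delta Y)\,\omega+O(h\sigma)$. Hence the function $M$ of Lemma~\ref{lem:energy} satisfies
\[
M\le C\sigma^2\one_{\Lc_t}+Ch^4 .
\]
Put $\beta=h^{11/2-7\eps}$. By Lemma~\ref{lem:layer}, $h\|M\|^2\le Ch\sigma^{9/2}\le\beta$ at all times. By \eqref{eq:mv} and \eqref{eq:init}, $|u(0)|\le C(M(0)+h^3)$. So $\Ec(0)\le C\beta$.

\emph{Step 2: the nonlinear term.} Let $[0,t_*]\subset[0,T]$ be the largest interval on which the solution exists, is admissible, and satisfies
\begin{equation}\label{eq:boot}
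\Ec\le h^{11/2-\nu}.
\end{equation}
Since $\nu\le1/4$, on this interval
\begin{equation}\label{eq:sup}
\|r\|\le Ch^{21/8},\qquad\|r\|_\infty\le Ch^{13/8},\qquad\|\delta r\|_\infty\le Ch^{5/8},\qquad\|u\|_\infty\le Ch^{9/8}.
\end{equation}
Thus $x$ lies in the interior of the admissible set, and Lemma~\ref{lem:nash} applies. Let $\theta>0$ be a small constant, on which $C$ may depend. By \eqref{eq:nash} and \eqref{eq:boot},
\[
\langle|u|,|\delta r|^2\rangle\le Ch^{-2}\|u\|_\infty\|r\|^2\le\theta\,\Dc+Ch^{-11/2+\nu}\|r\|^4\le\theta\,\Dc+C\|r\|^2 .
\]

\emph{Step 3: the contribution of the flips.} By \eqref{eq:trace},
\[
\sigma^2\langle|u|,\one_{\Lc_t}\rangle\le\sigma^2h^2\sum_Qn_Q\max_Q|u|\le\theta\,\Dc+C\sigma^4h^3|\log h|\sum_Qn_Q^2 .
\]
By Lemma~\ref{lem:layer}, the time integral of the last term is at most $C\sigma^6h^{-1/2}|\log h|^2\le\beta$.

For the term containing $r$, let $r^*_a=\max_{[0,t]}|r_a|$. Then
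\[
\|r^*\|^2\le\|r(0)\|^2+2\int_0^t\|r\|\|\dot r\|\le\|r(0)\|^2+h^{-1/2}\int_0^t\big(\|r\|^2+\Dc\big).
\]
Using Lemma~\ref{lem:layer} once more,
\begin{align*}
\sigma^2\int_0^t\langle|r|,\one_{\Lc_{t'}}\rangle\dd t'&\le\sigma^2\|r^*\|\,\Big\|\int_0^T\one_{\Lc_{t'}}\dd t'\Big\|\le\theta h^{1/2}\|r^*\|^2+C\sigma^6h^{-1/2}|\log h|\\
&\le\theta\int_0^t\big(\|r\|^2+\Dc\big)+C\beta .
\end{align*}

\emph{Step 4: conclusion.} Integrate \eqref{eq:en2} in time and insert these bounds. The part $Ch^4$ of $M$ is handled by Young's inequality. For $\theta$ small, the terms containing $\Dc$ are absorbed, and
\[
\Ec(t)\le C\beta+C\int_0^t\Ec\qquad\text{for }t\le t_* .
\]
So $\Ec\le Ch^{11/2-7\nu/8}$. For small $h$ this is strictly better than \eqref{eq:boot}, and hence $t_*=T$.

By \eqref{eq:sup} and \eqref{eq:YX}, $\|x-X\|\le Ch^2$. By \eqref{eq:sup} and \eqref{eq:ref},
\[
|\phi(\rho_a)-P(t,X(t,a))|\le|u_a|+C|r_a|+h^{1+\eps/2}\le Ch .
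\]
The cell $V_a$ lies within distance $Ch$ of $X(t,a)$, and \eqref{eq:main} follows.
\end{proof}

\begin{remark}\label{rem:prep}
Condition \eqref{eq:init} cannot be replaced by weak convergence of the empirical measures, even for well separated particles. On $\R^2/\Z^2$, with $n$ even, take the points $h(i,j)$ with $i,j$ not both odd. Each of them is a centre of symmetry of the configuration, which is therefore stationary for \eqref{eq:ode}. The empirical measures converge to the constant density $1$, but $\rho^N$ only takes the values $4/3$ and $8/9$.
\end{remark}

\subsection{Unbounded domains and general initial densities}\label{sec:whole}

\begin{proof}[Proof of Theorem~\ref{thm:whole}]
For $L\in\N$ let $K_L=\sum_{k\in\Z^d}K(\cdot+Lk)$. It satisfies \eqref{eq:k1} and \eqref{eq:k2} with $c_0=0$. The norms $\|\nabla K_L\|_{L^\infty}$ and $\|\Delta K_L\|_{L^{3/2}(\T_L)}$ are bounded uniformly in $L$. Choose smooth, positive, uniformly bounded probability densities $\rho_{0,L}$ on $\T_L$ such that $\rho_{0,L}\one_{Q_L}\to\rho_0$ in $L^1(\R^d)$. Let $\rho_L$ be the local smooth solution and $v_L=\nabla K_L*\rho_L$, so that $|v_L|\le C$. In this proof the constants are independent of $L$.

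Let $w=(\rho_L-1)_+$. Since $\phi'\ge1$ on $[1,\infty)$,
\[
\frac d{dt}\int w^3\le-6\int w|\nabla w|^2+C\int w\rho_L|\nabla w|\le C\int w\rho_L^2\le C\Big(1+\int w^3\Big).
\]
Thus $\rho_L$ is bounded in $L^3$, and $|\dive v_L|\le C$ for $t\le T$. The maximum principle gives
\[
e^{-Ct}\min\rho_{0,L}\le\rho_L(t)\le e^{Ct}\max\rho_{0,L}.
\]
So the equation remains uniformly parabolic, and $\rho_L$ is smooth and positive on $[0,T]$ by the classical theory \cite{LSU}. If $d=2$, by Lemma~\ref{lem:generic} we may assume, after an arbitrarily small perturbation, that each $\rho_{0,L}$ comes from a transversal map.

Testing the equation with $\rho_L^m$ bounds $\nabla\rho_L^m$ in $L^2([0,T]\times\T_L)$. Hence $\partial_t\rho_L$ is bounded in $L^2(0,T;H^{-1}_{\rm loc})$. The inequality $|y-y'|^m\le|y^m-(y')^m|$ for $y,y'\ge0$ controls the space translates of $\rho_L$. By the Aubin--Lions lemma \cite{Si}, a subsequence converges in $L^1([0,T];L^1_{\rm loc})$ to a bounded function $\rho$.

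For $L>4R$, let $\chi_R$ be a standard cutoff, equal to $0$ on $B_R$ and to $1$ on $Q_L\setminus B_{2R}$. Then $\frac d{dt}\int\chi_R\rho_L\le C/R$. Therefore $\rho_L\one_{Q_L}\to\rho$ in $L^1([0,T]\times\R^d)$ along the subsequence. The functions $\nabla K_L$ are uniformly bounded and $\nabla K_L-\nabla K\to0$ locally uniformly. So we can pass to the limit in the weak formulation, and $\rho$ is a weak solution with datum $\rho_0$.

For each $L$ in the subsequence, Theorem~\ref{thm:plane} or Theorem~\ref{thm:alld} provides $N(L)$ such that $\|\rho^N-\rho_L\|_{L^1([0,T]\times\T_L)}\le1/L$ for all $N=n^d\ge N(L)$. It remains to let $L_N\to\infty$ along the subsequence so slowly that $N\ge N(L_N)$.
\end{proof}

\end{document}
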